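\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A gap in the sizes of minimal invariable generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finite soluble group, the largest size $m_I(G)$ of a minimal invariable generating set equals the largest size $m(G)$ of a minimal generating set. Garzoni and Lucchini asked whether $m_I(G)\leq m(G)$ for all finite groups, whether $m_I$ is additive on direct products, and whether the sizes of the minimal invariable generating sets of a finite group always form an interval. In this paper we answer all three questions in the negative. For infinitely many primes $p$ we construct a group whose minimal generating sets have sizes $2,3,4,5,6$ and whose minimal invariable generating sets have sizes $2,3,4,5,6$ and $p+2$. Thus no function of $m(G)$ bounds $m_I(G)$. Moreover, every non-abelian finite simple group is the only non-abelian composition factor of some group with $m_I(G)>m(G)$.
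\end{abstract}
\maketitle

\noindent\textbf{2020 Math Subj. Class:} 20F05, 20D60, 20E22.

\section{Introduction}

A subset of a finite group $G$ \emph{invariably generates} $G$ if it generates $G$ however its elements are replaced by conjugates. The notion was introduced by J.~D.~Dixon~\cite{Dixon} for the computation of Galois groups, where group elements are known only up to conjugacy. A generating set, or an invariable generating set, is \emph{minimal} if none of its proper subsets has the same property. The largest sizes of such sets are denoted by $m(G)$ and $m_I(G)$ respectively.

A good deal is known about $m(G)$. By a theorem of A.~Tarski~\cite{Tarski}, the sizes of the minimal generating sets of $G$ form an interval of integers. In 2000, J.~Whiston proved that $m(S_n)=n-1$~\cite{Whiston}, and in 2002 Whiston and J.~Saxl bounded $m(G)$ for the groups $\PSL_2(q)$~\cite{WS}. In 2013, A.~Lucchini determined $m(G)$ for soluble groups, studied it for monolithic groups, and observed that $m(A\times B)=m(A)+m(B)$~\cite{L1,L2}.

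The study of $m_I(G)$ was begun in 2020 by D.~Garzoni and Lucchini~\cite{GL}. They showed that if $G$ is soluble, then $m_I(G)=m(G)$ and the analogue of Tarski's theorem holds. They also showed that $m(G)-m_I(G)$ can be arbitrarily large. Garzoni and N.~Gill~\cite{GG} then proved that $m_I(S_n)$ is asymptotic to $n/2$ and that $m_I(S_n)<m(S_n)$ for all $n\geq 5$. Table~\ref{known} collects these values, together with those found here.

\begin{table}[h]
\begin{tabular}{||c|c|c|c||}
\hline
$G$ & $m(G)$ & $m_I(G)$ & Reference\\
\hline
soluble & $k$ & $k$ & \cite{GL}\\
$A_5^{\,n}$ & $3n$ & $2n$ & \cite{GL}\\
$S_n$ & $n-1$ & $(1/2+o(1))n$ & \cite{Whiston,GG}\\
\hline
$\PSL_2(p)\wr C_p^2$, \ $p\equiv 13 \bmod 40$ & $6$ & $p+2$ & Theorem~\ref{main}\\
$A_5\wr C_2^d$ & $\leq 2d+3$ & $\geq 2^d$ & Theorem~\ref{general}\\
\hline
\end{tabular}
\medskip
\caption{Values of $m(G)$ and $m_I(G)$.}\label{known}
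\end{table}

Garzoni and Lucchini left three problems open. Is $m_I(G)\leq m(G)$ for every finite group \cite[Question 1]{GL}? Is $m_I(A\times B)=m_I(A)+m_I(B)$ for all finite groups $A$ and $B$ \cite[Question 2]{GL}? Do the sizes of the minimal invariable generating sets always form an interval \cite[Section 6]{GL}? The first problem is recalled in~\cite{GG}.

In this article we settle the three problems with one family of groups. All wreath products are taken with respect to the regular action of the top group. Our main theorem is as follows.

\begin{theorem}\label{main}
Let $p\equiv 13 \pmod{40}$ be a prime and let $G=\PSL_2(p)\wr(C_p\times C_p)$.
\begin{enumerate}
\item The sizes of the minimal generating sets of $G$ are exactly $2,3,4,5,6$.
\item The sizes of the minimal invariable generating sets of $G$ are exactly $2,3,4,5,6$ and $p+2$.
\item $m_I(G\times G)\geq 2m_I(G)+2$.
\end{enumerate}
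\end{theorem}

The failure of the inequality $m_I(G)\leq m(G)$ does not depend on the choice of the simple group.

\begin{theorem}\label{general}
Let $S$ be a non-abelian finite simple group, let $p$ be a prime dividing $|S|$, and let $d\geq 1$. Then
\[
m(S\wr C_p^d)\leq m(S)+2d\qquad\text{and}\qquad m_I(S\wr C_p^d)\geq \frac{p^d-1}{p-1}+1 .
\]
\end{theorem}

For instance, the group $A_5\wr C_2^4$ has $m\leq 11$ and $m_I\geq 16$. The last part of the next corollary shows that solubility is the natural limit of the inequality.

\begin{corollary}\label{cor}
\begin{enumerate}
\item No function of $m(G)$ is an upper bound for $m_I(G)$.
\item The set of sizes of the minimal invariable generating sets of a finite group can have arbitrarily long gaps.
\item The difference $m_I(A\times B)-m_I(A)-m_I(B)$ can be arbitrarily large.
\item Let $\mathcal X$ be a class of finite groups closed under subgroups, quotients and extensions. Then $m_I(G)\leq m(G)$ for all $G\in\mathcal X$ if and only if all groups in $\mathcal X$ are soluble.
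\end{enumerate}
\end{corollary}

The proofs compare the two kinds of generation on the subgroups of diagonal type. The group $S\wr C_p^d$ has such a subgroup for each subgroup of order $p$ of $C_p^d$. At most $d$ members of a generating set are needed to escape from all subgroups of this type. On the other hand, an element can be conjugate into every one of these subgroups but one, and so each of them can require its own member of an invariable generating set. The classification of finite simple groups is not used for Theorem~\ref{main}. It enters Theorem~\ref{general} only when $p$ divides $|\Out(S)|$, through a theorem of W.~Feit and G.~M.~Seitz.

The paper is arranged as follows. Section~\ref{prelim} fixes notation and recalls the results that we quote. In Section~\ref{supp}, we describe the subgroups that supplement the base group. In Section~\ref{inv}, we give a criterion for invariable generation and find the sizes of the minimal invariable generating sets. In Section~\ref{gen}, we bound the sizes of the minimal generating sets. Finally, in Section~\ref{prod}, we deal with direct products and complete the proofs.

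\section{Preliminaries}\label{prelim}

\subsection{Invariable generation}
All groups are finite. A subset $X$ of $G$ fails to generate $G$ invariably if and only if some proper subgroup of $G$ contains a conjugate of each element of $X$. We need the following two results.

\begin{lemma}\cite[Section 3]{GL}\label{additive}
For all groups $A$ and $B$ we have $m_I(A\times B)\geq m_I(A)+m_I(B)$. Equality holds if $A$ and $B$ have no common composition factor.
\end{lemma}

\begin{theorem}\cite[Theorem C]{FS}\label{FS}
An automorphism of a non-abelian finite simple group that fixes every conjugacy class is inner.
\end{theorem}

\subsection{Wreath products}
From now on, $S$ is a non-abelian simple group, $p$ is a prime dividing $|S|$, and $T$ is an elementary abelian group of order $p^d$ with $d\geq1$. A \emph{line} is a subgroup of $T$ of order $p$. There are $(p^d-1)/(p-1)$ lines.

Let $N$ be the group of all functions $T\to S$, and let $G=S\wr T=N\rtimes T$, where $(tft^{-1})(u)=f(ut)$. We identify $S$ with the group of constant functions, which commutes with $T$. For $g=ft$ with $f\in N$ and $t\in T$, we write $\bar g=t$. Then
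\begin{equation}\label{conj}
(ghg^{-1})(u)=f(u)\,h(ut)\,f(u)^{-1}\qquad(h\in N,\ u\in T).
\end{equation}
Put $\hat g=g$ if $t=1$, and $\hat g=g^p$ otherwise. Thus $\hat g\in N$, and for $t\neq 1$ we have $\hat g(u)=f(u)f(ut)\cdots f(ut^{p-1})$.

\begin{definition}
The \emph{profile} of $g\in G$ is the function $c_g$ that sends $u\in T$ to the conjugacy class of $\hat g(u)$ in $S$.
\end{definition}

By~\eqref{conj}, replacing $g$ by a conjugate does not change $\bar g$, and composes $c_g$ with a translation of $T$. As $g$ commutes with $\hat g$, the profile $c_g$ is constant on the cosets of $\langle\bar g\rangle$. The next lemma is the usual description of conjugacy in a wreath product.

\begin{lemma}\label{classes}
Let $t\in T$, and let $c$ be a function from $T$ to the set of conjugacy classes of $S$ that is constant on the cosets of $\langle t\rangle$.
\begin{enumerate}
\item There is $g\in G$ with $\bar g=t$ and $c_g=c$. If all values of $c$ meet a subgroup $M$ of $S$, then $g$ can be chosen in $M\wr T$.
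\item Any two elements $g$ with $\bar g=t$ and $c_g=c$ are conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are clear if $t=1$, so let $t\neq1$. Fix a transversal $V$ of $\langle t\rangle$ in $T$.

(1) Take $g=ft$, where $f(u)\in c(u)\cap M$ for $u\in V$ and $f(u)=1$ otherwise. The first assertion is the case $M=S$.

(2) Let $g=ft$ and $g'=f't$ have profile $c$. For $u\in V$ choose $h(u)$ with $h(u)\hat g(u)h(u)^{-1}=\hat g'(u)$. Extend $h$ along each coset by the rule $h(vt)=f'(v)^{-1}h(v)f(v)$. This is consistent, since after $p$ steps the rule returns $\hat g'(u)^{-1}h(u)\hat g(u)=h(u)$. Then $hgh^{-1}=g'$.
\end{proof}

\subsection{The groups $\PSL_2(p)$}\label{psl}
In this subsection $p\equiv13\pmod{40}$ and $S=\PSL_2(p)$. The numbers $p$, $(p-1)/2$ and $(p+1)/2$ are pairwise coprime, and $(p+1)/2$ is odd. We have $|\Out(S)|=2$. The following facts belong to Dickson's description of the subgroups of $S$ (see \cite[II.8]{Huppert}). The congruence on $p$ excludes subgroups $S_4$ and $A_5$.

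\begin{itemize}
\item A maximal subgroup of $S$ is a Borel subgroup, a dihedral group of order $p-1$ or $p+1$, or a group $A_4$. A Borel subgroup is a Frobenius group with kernel of order $p$ and cyclic complement of order $(p-1)/2$.
\item The order of an element is $p$ or divides one of $(p\pm1)/2$. All involutions are conjugate.
\item An element of order $p$ generates its centralizer and lies in a unique maximal subgroup, which is a Borel subgroup. An element whose order exceeds $2$ and divides $(p\pm1)/2$ has a cyclic centralizer of order $(p\pm1)/2$. Cyclic subgroups of the same order are conjugate.
\end{itemize}

In particular, an element of $S$ is a $p$th power if and only if its order is not $p$. We say that a conjugacy class is \emph{of the first kind} if its elements have order greater than $2$ and dividing $p(p-1)/2$. It is \emph{of the second kind} if its elements have order greater than $1$ and dividing $(p+1)/2$. The only other classes are those of the identity and of the involutions.

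\begin{lemma}\label{kinds}
Let $\mathcal C$ be a set of conjugacy classes of $S$. No proper subgroup of $S$ meets every class in $\mathcal C$ if and only if $\mathcal C$ contains a class of each kind.
\end{lemma}
\begin{proof}
A Borel subgroup meets every class that is not of the second kind, and a dihedral subgroup of order $p+1$ meets every class that is not of the first kind. Conversely, a class of the second kind meets no Borel subgroup and no dihedral subgroup of order $p-1$. A class of the first kind meets no dihedral subgroup of order $p+1$. Finally, $A_4$ does not contain two elements of coprime orders greater than $2$.
\end{proof}

The next two lemmas express the replacement property of $S$. Arguments of this type are found in~\cite{WS} and~\cite{Nachman}, and we include the proofs for completeness.

\begin{lemma}\label{three}
Let $M_1,M_2,M_3$ be maximal subgroups of $S$, and let $R=M_1\cap M_2\cap M_3$. If $M_i\cap M_j\neq R$ for all $i\neq j$, then $R=1$.
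\end{lemma}
\begin{proof}
Suppose that $R\neq1$. The subgroups $M_i$ are distinct. The groups $A=M_1\cap M_2$ and $A'=M_1\cap M_3$ are incomparable, have order at least $4$, and intersect in $R$. Incomparable subgroups of $A_4$ intersect trivially, so $M_1\not\cong A_4$. By symmetry each $M_i$ is a Borel subgroup or is dihedral. Hence, if $M_i$ contains an element $x$ whose order exceeds $2$ and is prime to $p$, then $M_i$ contains $C_S(x)$.

Suppose that $M_1$ is a Borel subgroup. The orders of $A$ and $A'$ are prime to $p$, so each of these groups lies in a Frobenius complement of $M_1$. By the previous remark, each is a whole complement. Distinct complements intersect trivially, a contradiction.

By symmetry, all the $M_i$ are dihedral. Each $M_i$ is the normalizer of $C_S(x)$ for any $x\in M_i$ of order greater than $2$. Therefore $A$ and $A'$ contain no such element, and they are distinct four-groups. Every four-subgroup of $M_1$ contains the central involution of $M_1$, so $R=Z(M_1)$. Likewise $R=Z(M_2)$. Thus $M_1=C_S(R)=M_2$, a contradiction.
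\end{proof}

\begin{lemma}\label{replace}
Let $U_1,\ldots,U_k$ be subgroups that generate $S$, and suppose that no $k-1$ of them do so. Then $k\leq3$. If $k=3$, then any non-trivial subgroup $V$ of $S$ generates $S$ together with some two of the $U_i$.
\end{lemma}
\begin{proof}
Let $k\geq3$. For each $i$ choose a maximal subgroup $M_i$ containing all $U_j$ with $j\neq i$. Then $U_i\not\leq M_i$, so $M_1\cap M_2\cap M_3=1$ by Lemma~\ref{three}. If $k\geq4$, this intersection contains $U_4\neq1$, a contradiction. If $k=3$ and the last statement fails, then the $M_i$ can all be chosen to contain $V$, which is again a contradiction.
\end{proof}

\section{Supplements of the base group}\label{supp}

We return to a general simple group $S$. A \emph{supplement} is a subgroup $H$ of $G$ with $HN=G$. For a supplement $H$, put
\[
U(H)=\{h(1)\mid h\in H\cap N\}\leq S .
\]
Since $H$ maps onto $T$, equation~\eqref{conj} shows that each of the groups $\{h(u)\mid h\in H\cap N\}$, for $u\in T$, is conjugate in $S$ to $U(H)$. We call $H$ \emph{full} if $U(H)=S$.

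\begin{lemma}\label{strips}
Let $H$ be a full supplement. There is a subgroup $L(H)$ of $T$ with the following properties.
\begin{enumerate}
\item For $u\in T$ and $l\in L(H)$ there is a unique $\alpha_{u,l}\in\Aut(S)$ such that $h(ul)=\alpha_{u,l}(h(u))$ for all $h\in H\cap N$.
\item $|H\cap N|=|S|^{|T:L(H)|}$. In particular, $H=G$ if and only if $L(H)=1$.
\item If $H<H'\leq G$, then $L(H')<L(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_u$ be the kernel of the evaluation map $H\cap N\to S$ at $u$. By~\eqref{conj}, we have $g^{-1}K_ug=K_{u\bar g}$ for $g\in H$. Hence the equivalence relation $K_u=K_v$ on $T$ is invariant under translations, and its classes are the cosets of a subgroup $L(H)$. This gives (1).

If a group has $k$ distinct normal subgroups with quotient $S$, then its quotient by their intersection is $S^k$, because $S$ is non-abelian and simple. This gives (2).

If $H<H'$, then $H'$ is full, and evaluation maps with equal kernels on $H'\cap N$ have equal kernels on $H\cap N$. So $L(H')\leq L(H)$, and (2) shows that the inclusion is strict.
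\end{proof}

We say that a full supplement is \emph{untwisted} if all the automorphisms $\alpha_{u,l}$ are inner.

\begin{lemma}\label{untwisted}
A full supplement $H$ is untwisted in each of the following cases.
\begin{enumerate}
\item $p$ does not divide $|\Out(S)|$.
\item For every class $C$ of $S$, some element of $H\cap N$ has constant profile $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $l\in L(H)$, $g=ft\in H$ and $h\in H\cap N$. Computing $(ghg^{-1})(ul)$ in two ways gives
\[
f(ul)\,\alpha_{ut,l}(h(ut))\,f(ul)^{-1}=\alpha_{u,l}\bigl(f(u)h(ut)f(u)^{-1}\bigr).
\]
Here $h(ut)$ ranges over $S$ and $t$ ranges over $T$. Thus the image of $\alpha_{u,l}$ in $\Out(S)$ does not depend on $u$. As $\alpha_{ul^{p-1},l}\circ\cdots\circ\alpha_{ul,l}\circ\alpha_{u,l}$ is the identity, this image has order dividing $p$, and so it is trivial.

(2) Each $\alpha_{u,l}$ fixes every class of $S$, so Theorem~\ref{FS} applies.
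\end{proof}

The following definition is the main tool of the paper.

\begin{definition}\label{break}
An element $g\in G$ \emph{breaks} a line $L$ if at least one of the following holds:
\begin{enumerate}
\item[(a)] $c_g$ is not constant on some coset of $L$;
\item[(b)] $\bar g$ generates $L$, and $\hat g(u)$ is not a $p$th power in $S$ for some $u\in T$.
\end{enumerate}
\end{definition}

Conjugate elements break the same lines. For a line $L$, let
\[
D_L=\{f\in N\mid f\text{ is constant on the cosets of }L\}\rtimes T .
\]
This is a proper subgroup of $G$.

\begin{lemma}\label{intoD}
If $g$ does not break the line $L$, then $g$ is conjugate to an element of $D_L$.
\end{lemma}
\begin{proof}
Let $t=\bar g$. By Lemma~\ref{classes}(2), it suffices to find $f\in N$, constant on the cosets of $L$, such that $ft$ has profile $c_g$. By hypothesis, $c_g$ is constant on the cosets of $L$.

If $t=1$, take $f(u)\in c_g(u)$. If $t$ generates $L$, then each class $c_g(u)$ consists of $p$th powers, and we take $f(u)$ with $f(u)^p\in c_g(u)$. In both cases we make one choice for each coset of $L$.

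If $t\notin L$, write $T=V\times\langle t\rangle$ with $L\leq V$. Take $f(u)\in c_g(u)$ for $u\in V$, again with one choice for each coset of $L$, and take $f(u)=1$ for $u\notin V$. Each coset of $\langle t\rangle$ meets $V$ exactly once, so $ft$ has the required profile.
\end{proof}

\begin{lemma}\label{nobreak}
Let $H$ be an untwisted full supplement, and let $L\leq L(H)$ be a line. Then no element of $H$ breaks $L$.
\end{lemma}
\begin{proof}
Let $g=ft\in H$. As $\hat g\in H\cap N$ and the $\alpha_{u,l}$ are inner, $c_g$ is constant on the cosets of $L$. Suppose that $t$ generates $L$, and let $u\in T$. By~\eqref{conj}, and because $\alpha_{u,t}$ is inner, there is $s\in S$ such that
\[
(ghg^{-1})(u)=f(u)\,\alpha_{u,t}(h(u))\,f(u)^{-1}=s\,h(u)\,s^{-1}\qquad\text{for all }h\in H\cap N .
\]
Since $g$ normalizes $H\cap N$, we may apply this $p$ times. We obtain $\hat g(u)h(u)\hat g(u)^{-1}=s^ph(u)s^{-p}$. Now $h(u)$ ranges over $S$, which has trivial centre, so $\hat g(u)=s^p$.
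\end{proof}

\section{Minimal invariable generating sets}\label{inv}

For $X\subseteq G$, let $\mathcal C(X)=\{c_g(u)\mid g\in X,\ u\in T\}$. The next proposition is an analogue for wreath products of the criterion for direct powers of simple groups that goes back to W.~M.~Kantor and A.~Lubotzky~\cite{KL}. Condition (b) of Definition~\ref{break} has no counterpart there, and it is this condition that produces the large sets.

\begin{proposition}\label{criterion}
If $X$ invariably generates $G$, then the following hold.
\begin{enumerate}
\item[(I1)] The elements $\bar g$ with $g\in X$ generate $T$.
\item[(I2)] No proper subgroup of $S$ meets every class in $\mathcal C(X)$.
\item[(I3)] Every line is broken by some element of $X$.
\end{enumerate}
Conversely, these conditions imply that $X$ invariably generates $G$, provided that $p$ does not divide $|\Out(S)|$ or that $X$ contains all the constant functions.
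\end{proposition}
\begin{proof}
Condition (I1) is clearly necessary. If a proper subgroup $M$ of $S$ meets every class in $\mathcal C(X)$, then every element of $X$ is conjugate into $M\wr T$ by Lemma~\ref{classes}. If no element of $X$ breaks $L$, then every element of $X$ is conjugate into $D_L$ by Lemma~\ref{intoD}. So (I2) and (I3) are necessary.

For the converse, let $H$ be a subgroup containing a conjugate of each element of $X$. By (I1), $H$ is a supplement. For $g\in H$ and $u\in T$, the element $\hat g(u)$ lies in a conjugate of $U(H)$. Thus $U(H)$ meets every class in $\mathcal C(X)$, and $H$ is full by (I2). By Lemma~\ref{untwisted}, $H$ is untwisted. By (I3) and Lemma~\ref{nobreak}, $L(H)$ contains no line. Hence $H=G$ by Lemma~\ref{strips}(2).
\end{proof}

As $p$ divides $|S|$, the map $x\mapsto x^p$ on $S$ is not injective, and so it is not surjective. Fix an element $w\in S$ that is not a $p$th power. For each line $L$, fix a generator $t_L$ of $L$. By Lemma~\ref{classes}(1), there is an element $g_L$ such that $\bar g_L=t_L$ and the profile of $g_L$ is constant, equal to the class of $w$. By Definition~\ref{break}, \emph{the element $g_L$ breaks $L$ and no other line}.

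\begin{proposition}\label{lower}
We have $m_I(G)\geq (p^d-1)/(p-1)+1$.
\end{proposition}
\begin{proof}
Let $X$ consist of the elements $g_L$ and all the constant functions. A proper subgroup of a finite group cannot meet every class, so (I2) holds. Conditions (I1) and (I3) hold because of the elements $g_L$. Thus $X$ invariably generates $G$, and it contains a minimal invariable generating set $X'$.

A constant function breaks no line, so by (I3) the set $X'$ contains every $g_L$. The elements $g_L$ alone do not satisfy (I2), so $X'$ contains at least one further element.
\end{proof}

For the rest of this section, let $p\equiv13\pmod{40}$, $S=\PSL_2(p)$ and $d=2$. There are $p+1$ lines and $w$ has order $p$. Since $p$ does not divide $|\Out(S)|$, conditions (I1)--(I3) characterize invariable generation. By Lemma~\ref{kinds}, condition (I2) says that $\mathcal C(X)$ contains a class of each kind.

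\begin{lemma}\label{dichotomy}
If $X$ is a minimal invariable generating set of $G$, then $2\leq|X|\leq6$ or $|X|=p+2$.
\end{lemma}
\begin{proof}
As $T$ is not cyclic, $|X|\geq2$. Some two elements of $X$ satisfy (I1), and some set of at most two elements of $X$ satisfies (I2).

Suppose that some $g\in X$ has a non-constant profile. Any two lines generate $T$, so $c_g$ is constant on the cosets of at most one line. Thus $g$ breaks all lines with at most one exception, and at most two elements of $X$ are needed for (I3). By minimality, $|X|\leq6$.

Now suppose that all elements of $X$ have constant profile. Then $g\in X$ breaks a line $L$ only if $\bar g$ generates $L$ and $\hat g(1)$ has order $p$. By (I3), $X$ contains such an element for each line. These $p+1$ elements satisfy (I1) and (I3), and all their classes are of the first kind. By (I2), $X$ contains a further element whose class is of the second kind. The $p+2$ elements together invariably generate $G$, so $|X|=p+2$.
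\end{proof}

Let $j\in S$ be an involution. Choose $a,b\in S$ of orders $(p-1)/2$ and $(p+1)/2$, both inverted by $j$. This is possible because all involutions are conjugate. The class of $a$ is of the first kind and the class of $b$ is of the second kind. We regard $a$ and $b$ also as constant functions.

Fix two lines $L_1$ and $L_2$, and write $t_i=t_{L_i}$. Let $f_i\in N$ take the value $j$ on $L_i$ and the value $1$ elsewhere. For $s\in S$, let $e_s\in N$ take the value $s$ at the identity and the value $1$ elsewhere.

\begin{table}[h]
\begin{tabular}{|c|l|}
\hline
Size & Set\\
\hline
$2$ & $\{e_at_1,\ e_bt_2\}$\\
$3$ & $\{at_1,\ bt_2,\ e_j\}$\\
$4$ & $\{at_1,\ bt_2,\ f_1,\ f_2\}$\\
$5$ & $\{at_1,\ t_2,\ b,\ f_1,\ f_2\}$\\
$6$ & $\{t_1,\ t_2,\ a,\ b,\ f_1,\ f_2\}$\\
$p+2$ & $\{g_L\mid L\text{ a line}\}\cup\{b\}$\\
\hline
\end{tabular}
\medskip
\caption{Minimal invariable generating sets of $\PSL_2(p)\wr C_p^2$.}\label{sets}
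\end{table}

\begin{proposition}\label{spectrum}
The sizes of the minimal invariable generating sets of $G$ are exactly $2,3,4,5,6$ and $p+2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{dichotomy}, it is enough to show that the sets in Table~\ref{sets} are minimal invariable generating sets.

The profile of $e_at_1$ is the class of $a$ on $L_1$ and is trivial elsewhere, and similarly for $e_bt_2$. The profiles of $at_1$ and $bt_2$ are constant, equal to the classes of $a^p=a$ and $b^p=b^{-1}$. Hence $e_at_1$ and $f_1$ break exactly the lines other than $L_1$, while $e_bt_2$ and $f_2$ break exactly the lines other than $L_2$. The element $e_j$ breaks every line. The elements $t_1,t_2,a,b,at_1,bt_2$ break no line. It follows that each set in the table satisfies (I1)--(I3).

Removing an element that involves $t_1$ or $t_2$ from one of the first five sets destroys (I1). Removing $a$ or $b$ from a set in the table destroys (I2). Removing $e_j$, $f_1$, $f_2$ or one of the $g_L$ destroys (I3). So all the sets are minimal.
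\end{proof}

\section{Minimal generating sets}\label{gen}

We return once more to general $S$, $p$ and $d$. Let $X$ be a minimal generating set of $G$ with $|X|>d$. Choose $X_0\subseteq X$ of size $d$ whose image generates $T$. For $Y\subseteq X\setminus X_0$, the group $H_Y=\langle X_0\cup Y\rangle$ is a supplement. For $y\in X\setminus X_0$, write $H_y=H_{\{y\}}$ and $U_y=U(H_y)$.

\begin{lemma}\label{join}
If $Y$ is non-empty, then $U(H_Y)=\langle U_y\mid y\in Y\rangle$.
\end{lemma}
\begin{proof}
Let $K=\langle H_y\cap N\mid y\in Y\rangle$. The group $H_\emptyset$ normalizes each $H_y\cap N$, and hence it normalizes $K$. Moreover $H_y=(H_y\cap N)H_\emptyset$, because $H_\emptyset$ is a supplement. Thus $H_Y=KH_\emptyset$, and $H_Y\cap N=K(H_\emptyset\cap N)=K$. The result follows by evaluating at the identity of $T$.
\end{proof}

A \emph{core} of $X$ is a subset $Y$ of $X\setminus X_0$ that is minimal subject to $\langle U_y\mid y\in Y\rangle=S$. By Lemma~\ref{join}, cores exist and $H_Y$ is full for every core $Y$.

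\begin{lemma}\label{count}
If $Y$ is a core, then $|Y|\leq m(S)$ and $|X|\leq d+|Y|+\log_p|L(H_Y)|$.
\end{lemma}
\begin{proof}
The union of the groups $U_y$ with $y\in Y$ contains a minimal generating set of $S$. For each $y\in Y$, this set has an element of $U_y$ lying in no other $U_{y'}$ with $y'\in Y$, since the other groups generate a proper subgroup. Hence $|Y|\leq m(S)$.

Now adjoin the elements of $X\setminus(X_0\cup Y)$ to $H_Y$ one at a time. As $X$ is minimal, the subgroup grows at every step. By Lemma~\ref{strips}(3), the associated subgroup of $L(H_Y)$ shrinks at every step. So there are at most $\log_p|L(H_Y)|$ steps.
\end{proof}

\begin{proposition}\label{upper}
We have $m(G)\leq m(S)+2d$.
\end{proposition}
\begin{proof}
This is immediate from Lemma~\ref{count}, since $|L(H_Y)|\leq p^d$.
\end{proof}

To obtain the exact value for the groups of Theorem~\ref{main}, we need to know the smallest full supplements.

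\begin{lemma}\label{diagonal}
If $H$ is an untwisted full supplement with $L(H)=T$, then $H=e(S\times T)e^{-1}$ for some $e\in N$ with $e(1)=1$.
\end{lemma}
\begin{proof}
Let $e(u)\in S$ be the element for which $\alpha_{1,u}(s)=e(u)se(u)^{-1}$. Then $e(1)=1$ and $H\cap N=eSe^{-1}$. As $Z(S)=1$, an element of $N$ normalizes the group $S$ of constant functions only if it is itself constant. So $N_G(S)=S\times T$ and $H\leq e(S\times T)e^{-1}$. The two groups have the same order.
\end{proof}

\begin{proposition}\label{six}
Let $p\equiv13\pmod{40}$, $S=\PSL_2(p)$ and $d=2$. Then $m(G)=6$.
\end{proposition}
\begin{proof}
The set $\{t_1,t_2,a,b,f_1,f_2\}$ generates $G$ by Proposition~\ref{spectrum}. Without $t_1$ or $t_2$, its image does not generate $T$. Without $a$ it lies in $\langle j,b\rangle\wr T$, and without $b$ it lies in $\langle j,a\rangle\wr T$, where $\langle j,a\rangle$ and $\langle j,b\rangle$ are dihedral. Without $f_1$ it lies in $D_{L_2}$, and without $f_2$ it lies in $D_{L_1}$. So $m(G)\geq6$.

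Suppose that $X$ is a minimal generating set with $|X|\geq7$. By Lemma~\ref{replace}, every core $Y$ has size at most $3$. Lemma~\ref{count} then forces $|Y|=3$ and $L(H_Y)=T$ for every core $Y$. By Lemmas~\ref{untwisted}(1) and~\ref{diagonal}, each such $H_Y$ is conjugate under $N$ to $S\times T$. Fix a core $Y=\{y_1,y_2,y_3\}$. After conjugating $X$ by an element of $N$, we may assume that $H_Y=S\times T$.

Let $z\in X\setminus(X_0\cup Y)$. If $U_z=1$, then $H_z\cap N=1$, so $H_z=H_\emptyset$, contrary to the minimality of $X$. Hence $U_z\neq1$. By Lemma~\ref{replace}, after renumbering, the groups $U_{y_1}$, $U_{y_2}$ and $U_z$ generate $S$. As all cores have size $3$, the set $Y'=\{y_1,y_2,z\}$ is a core. Therefore $H_{Y'}=e(S\times T)e^{-1}$ with $e\in N$ and $e(1)=1$. We have $e\neq1$, since $z\notin H_Y$.

Put $K=H_{\{y_1,y_2\}}\leq S\times T$ and $U=K\cap N$. By Lemma~\ref{join}, $U=\langle U_{y_1},U_{y_2}\rangle$. As $Y$ is a core, $U$ is a proper subgroup of $S$, and $U_{y_1}$ and $U_{y_2}$ are incomparable. In particular,
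\begin{equation}\label{notp}
|U|\text{ does not divide }p .
\end{equation}

Let $U^*$ be the projection of $K$ to $S$. Then $U$ is normal in $U^*$, and $U^*/U$ is a quotient of $K/U\cong T$. Since $1<U<S$, we have $U^*\neq S$. Suppose that $U^*\neq U$. Then $U^*$ has a quotient of order $p$, and so it lies in a Borel subgroup. The only subgroup of a Borel subgroup with such a quotient is the Frobenius kernel, which contradicts~\eqref{notp}. Thus $U^*=U$ and $K=U\times T$.

Finally, we use the inclusion $e^{-1}Ke\leq S\times T$. For $t\in T$, it shows that $e(u)^{-1}e(ut)$ does not depend on $u$, and so equals $e(t)$. Thus $e$ is a non-trivial homomorphism $T\to S$, and its image contains an element of order $p$. For $s\in U$, the inclusion shows that $e(u)^{-1}se(u)$ does not depend on $u$, and so equals $s$. Hence $U$ centralizes an element of order $p$. This contradicts~\eqref{notp}.
\end{proof}

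\section{Direct products}\label{prod}

In this section we construct a large minimal invariable generating set of $G\times G$, and then we assemble the results stated in the introduction.

\begin{proposition}\label{square}
Let $p\equiv13\pmod{40}$, $S=\PSL_2(p)$ and $d=2$. The set
\[
Z=\{(g_L,t_L),\ (t_L,g_L)\mid L\text{ a line}\}\cup\{(b,1),\ (1,b),\ (t_1,1),\ (t_2,1)\}
\]
is a minimal invariable generating set of $G\times G$ of size $2p+6$.
\end{proposition}
\begin{proof}
Let $H\leq G\times G$ contain a conjugate of each element of $Z$. Each projection of $H$ contains conjugates of $b$ and of all the $g_L$, so each projection is $G$. Suppose that $H\neq G\times G$. By Goursat's lemma, $H$ lies in the preimage of the graph of an isomorphism between two simple quotients of $G$. As $N$ is the unique minimal normal subgroup of $G$, these are quotients of $T$. So the image of $H$ in $T\times T$ is a proper subgroup. But this image contains the diagonal subgroup, together with $(t_1,1)$ and $(t_2,1)$, and these generate $T\times T$. Hence $H=G\times G$, and $Z$ invariably generates $G\times G$.

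If $(g_L,t_L)$ is removed, then no remaining first coordinate breaks $L$. If $(b,1)$ is removed, then no remaining first coordinate has a class of the second kind in its profile. In both cases the first coordinates fail to generate $G$ invariably, by Proposition~\ref{criterion}. The same argument on second coordinates applies to $(t_L,g_L)$ and $(1,b)$. If $(t_1,1)$ or $(t_2,1)$ is removed, then the images of the remaining elements generate a subgroup of $T\times T$ of order $p^3$. So $Z$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (2) is Proposition~\ref{spectrum}. In particular, $G$ is generated by two elements, and it is not cyclic. Part (1) follows from Proposition~\ref{six} and Tarski's theorem~\cite{Tarski} that the sizes of the minimal generating sets form an interval. Part (3) follows from (2) and Proposition~\ref{square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
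Combine Propositions~\ref{lower} and~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Dirichlet's theorem there are infinitely many primes $p\equiv13\pmod{40}$. So (1) and (2) follow from Theorem~\ref{main}.

For (3), let $G_1,\ldots,G_k$ be the groups of Theorem~\ref{main} for $k$ distinct primes, and let $A=G_1\times\cdots\times G_k$. No two of the $G_i$ have a common composition factor. By Lemma~\ref{additive} and Theorem~\ref{main}(3),
\[
m_I(A\times A)\geq\sum_{i=1}^k m_I(G_i\times G_i)\geq\sum_{i=1}^k\bigl(2m_I(G_i)+2\bigr)=2m_I(A)+2k .
\]

For (4), recall that $m_I(G)=m(G)$ for soluble groups~\cite{GL}. If $\mathcal X$ contains an insoluble group, then it contains a non-abelian simple group $S$. Let $p$ be a prime dividing $|S|$. Then $\mathcal X$ contains $C_p$, and hence it contains $S\wr C_p^d$ for every $d$. By Theorem~\ref{general}, this group has $m_I>m$ when $d$ is large.
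\end{proof}

\end{document}
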